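\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\GIP}{\mathrm{GIP}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\UDISJ}{\mathrm{UDISJ}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Arbitrary Error and Fewer Parties]{Inner Product and Set Disjointness:\\ Arbitrary Error and Fewer Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Podolskii and Sherstov proved that for $k\ge\log n$ parties and error $1/3$, inner product and set disjointness have number-on-the-forehead complexity $\Theta(L)$, where $L=1+\log n/\log\lceil1+k/\log n\rceil$. We determine the complexity of inner product up to a constant factor for every $k\ge\log n$ and every error $0\le\epsilon<1/2$. For $\epsilon\le1/3$, it is $\Theta(L+\min\{\log n,\log(1+\log_k(1/\epsilon))\})$. Set disjointness obeys the same formula up to a factor of $(\log n)^{o(1)}$, and some unbounded factor is necessary. We also extend the original $\Theta(L)$ bound for both problems to $k\ge(\frac12+\delta)\log n$, where the constant $\frac12$ is best possible.
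\end{abstract}

\maketitle

\section{Introduction}

In the \emph{number-on-the-forehead} model of Chandra, Furst, and Lipton~\cite{CFL}, $k$ players evaluate a function $F$ of a matrix $X\in\{0,1\}^{n\times k}$. Player $j$ sees every column except the $j$th. The players have a common random string and write bits on a common blackboard. We let $R_\epsilon(F)$ be the least worst-case number of bits with which they can compute $F$ with error probability at most $\epsilon$ on each input. Thus $R_0(F)$ is the deterministic complexity.

Let $N(X)$ be the number of all-ones rows of $X$. Viewing the columns as sets, this is the size of their intersection. The \emph{generalized inner product} is $\GIP_{n,k}(X)=N(X)\bmod2$, and \emph{set disjointness} $\DISJ_{n,k}(X)$ is true when $N(X)=0$. Babai, Nisan, and Szegedy~\cite{BNS} proved that $R_{1/3}(\GIP_{n,k})=\Omega(n/4^k)$, and Grolmusz~\cite{Gro} gave a deterministic protocol of cost $O(k\lceil n/2^k\rceil)$. For disjointness, Sherstov~\cite{She14} proved a randomized lower bound of $\Omega(\sqrt n/(2^kk))$, and Rao and Yehudayoff~\cite{RY} a deterministic one of $\Omega(n/4^k)$. All three lower bounds are trivial for $k\ge\log n$.

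That range was treated by Podolskii and Sherstov~\cite{PS}. Put
\[
L(n,k)=1+\frac{\log n}{\log\lceil1+k/\log n\rceil},
\]
abbreviated $L$. Their main theorem states that
\begin{equation}\label{eq:PS}
R_{1/3}(\GIP_{n,k})=\Theta(L),\qquad R_{1/3}(\DISJ_{n,k})=\Theta(L)
\end{equation}
for all $k\ge\log n$. For smaller error $\epsilon$, this places the complexity between $\Omega(L)$ and $O(L\log(1/\epsilon))$. When $k=\sqrt n$, for instance, it does not rule out deterministic protocols of constant cost.

\subsection{Our results}

We relax both hypotheses of (\ref{eq:PS}), on the error and on the number of players. Put
\[
E=\min\Bigl\{\log n,\ \log\Bigl(1+\frac{\log(1/\epsilon)}{\log k}\Bigr)\Bigr\},
\]
so that $E=\log n$ when $\epsilon=0$. For inner product, we obtain a tight bound at every error rate.

\begin{thm}[Main result]\label{thm:main}
Let $k\ge\log n$. Then, with absolute implied constants,
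\begin{align*}
R_\epsilon(\GIP_{n,k})&=\Theta(L+E)&&(0\le\epsilon\le1/3),\\
R_{1/2-\gamma}(\GIP_{n,k})&=\Theta\Bigl(L\Bigl(2+\frac n{\log(1/\gamma)},\,k\Bigr)\Bigr)&&(0<\gamma\le1/6).
\end{align*}
\end{thm}

In particular, the error can be lowered from $1/3$ to $k^{-2^L}$ at a constant-factor increase in cost. On the other hand, the deterministic complexity stays $\Theta(\log n)$ however large $k$ is. The protocols in~\cite{PS} are simultaneous, but at small error interaction can save an exponential amount (Theorem~\ref{thm:simul}).

Next we lower the number of players.

\begin{thm}\label{thm:range}
Fix $0<\delta<1/2$. Both bounds in \textup{(\ref{eq:PS})} hold for all $k\ge(\frac12+\delta)\log n$, with constants depending on $\delta$. When also $k\le\log n$, both problems have complexity $\Theta(\log n)$ for every error $2^{-n^\delta}\le\epsilon\le1/3$.
\end{thm}

For $k\le(\frac12-\delta)\log n$, both problems require $n^{\Omega(\delta)}$ bits~\cite{BNS,She14}. So the constant $\frac12$ cannot be lowered. For disjointness with arbitrary error, we prove the following.

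\begin{thm}\label{thm:disj}
Let $k\ge\log n$ and $0\le\epsilon\le1/3$. Then
\[
\Omega(L+E)\le R_\epsilon(\DISJ_{n,k})\le O\bigl(E+2^{O(\sqrt{\log\log n})}L\bigr).
\]
Moreover, for any fixed $\delta,C>0$, the complexity is $\Theta(L+E)$ in each of these cases:
\begin{enumerate}
\item $\epsilon\ge2^{-2L}$;
\item $(1+\delta)\log n\le k\le C\log n$;
\item $k\ge(1+\delta)\log n$ and $\epsilon\le k^{-n^\delta}$, which includes $\epsilon=0$.
\end{enumerate}
\end{thm}

One might expect $\Theta(L+E)$ to be the answer for disjointness throughout. This is false: the two problems part ways once the error tends to zero.

\begin{thm}\label{thm:sep}
Let $k=k(n)$. Inner product has protocols of cost $O(1)$ and error $o(1)$ if and only if $k\ge n^{\Omega(1)}$. Set disjointness has such protocols if and only if $k/n\to\infty$.
\end{thm}

We do not determine the exact order for $k\le(\frac12+o(1))\log n$, or for $k<\log n$ and errors smaller than those in Theorem~\ref{thm:range}. The true size of the extra factor in Theorem~\ref{thm:disj} also remains open.

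\subsection{Our techniques}

The lower bounds of~\cite{PS} use the fact that few players speak in any one execution of a short protocol. We use in addition that a short deterministic protocol has few executions. We reserve a block of rows for each leaf of the protocol tree, and make that block hard for the players who speak on the way to the leaf. Only a small family of inputs is involved, so the argument extends to tiny positive error. The matching upper bound combines Grolmusz's announcement of a missing row~\cite{Gro} with the random choice made in~\cite{PS}: one player selects from a short public list of random candidates.

Theorem~\ref{thm:range} rests on a protocol for addition. If each of many integers is known to a constant fraction of $g$ players, their sum modulo $M$ can be computed with $O(g+\log M)$ bits. Without overlap, even testing the sum for zero can take $\Omega(g\log g)$ bits~\cite{Vio}. Converting overlapping shares into a codeword is standard in homomorphic secret sharing~\cite{FIKW}. Decoding from the leading digits of code symbols appears in the repair schemes of~\cite{CT,CSTW}. We combine these ideas on a real torus, with a sparse matrix as in Gallager~\cite{Gal} and committees as in Alon et al.~\cite{ABNNR}. The protocol is then applied to a real polynomial that approximates $\AND$, whose error we recover from its value modulo $1$. Real polynomials modulo $1$ were used by Bhowmick and Lovett~\cite{BL} to explain other barriers at degree $\log n$.

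For disjointness, the upper bound also uses the sums of squares of Behrend and Rankin, in the form of protocols that announce carries~\cite{CFL,HPSSS}. The separation adapts the use of the Hales--Jewett theorem by Chattopadhyay et al.~\cite{CKKSTT} to randomized protocols with unboundedly many players.

Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:count} gives protocols for the intersection size and proves Theorem~\ref{thm:range}. Sections~\ref{sec:gip} and~\ref{sec:disj} treat inner product and set disjointness.

\section{Preliminaries}\label{sec:prelim}

\subsection{General}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. Throughout, $n,k\ge2$ and $\lambda=k/\log n$. The $i$th row of $X$ is $X_i$, and $Z_i=\{j:X_{i,j}=0\}$. We write $\binom g{\le r}=\sum_{i\le r}\binom gi$. This is at most $(eg/r)^r$ for $1\le r\le g$. It is also at most $2^{H(\alpha)g}$ for $r\le\alpha g\le g/2$, where $H$ is the binary entropy function.

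A \emph{combinatorial line} in $S^t$ is a family $\{w^j:j\in S\}$ of words that agree outside a nonempty set of moving coordinates, on all of which $w^j$ equals $j$.

\begin{thm}[Hales and Jewett~\cite{HJ}]\label{thm:HJ}
For every $a$ there is $t$ such that, whenever $1\le|S|\le a$, every coloring of $S^t$ with $a$ colors has a monochromatic combinatorial line.
\end{thm}

\subsection{Multiparty communication}

A deterministic protocol is a binary tree with a speaker at each internal node and an output at each leaf. A randomized protocol is a distribution on such trees. A protocol is \emph{simultaneous} if, for each random string, every player sends a message of prescribed length (possibly zero) that depends only on that player's view. Two players can reveal $N(X)$ simultaneously with $2n$ bits, so in upper bounds we may assume that $n$ is large.

Let $G$ be a set of $g$ players. An integer-valued function $U(X)$ has \emph{degree at most $d$ on $G$} if
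\[
U=\sum_{T\subseteq G,\ |T|\le d}\phi_T,
\]
where each \emph{term} $\phi_T$ is integer-valued and does not depend on the columns in $G\setminus T$. Every player in $G\setminus T$ knows $\phi_T$. If $d<g$, the terms can be divided among the players of $G$, who then reveal $U\bmod2$ with one bit each~\cite{HG}.

Let $\UDISJ_{n,k}$ be the restriction of $\DISJ_{n,k}$ to inputs with $N(X)\le1$. Its negation is a restriction of $\GIP_{n,k}$, so lower bounds for $\UDISJ$ apply to both problems.

\begin{thm}[Podolskii and Sherstov {\cite[Theorems 4.6, 2.5, and 3.3]{PS}}]\label{thm:PS}
For all $n$ and $k$, one has $R_{1/3}(\UDISJ_{n,k})=\Omega(L)$. If $\GIP_{n,k}$ has an $\epsilon$-error protocol of cost at most $c$, where $c\ge1$, then
\begin{equation}\label{eq:PSdisc}
2^c\ge(1-2\epsilon)\exp\Bigl(n\Big/\tbinom k{\le c}^2\Bigr).
\end{equation}
\end{thm}

\begin{thm}[Grolmusz~\cite{Gro}]\label{thm:Gro}
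For all $k\ge\log n$, one has $R_0(\GIP_{n,k})=O(\log n)$.
\end{thm}

This is his bound $O(k\lceil n/2^k\rceil)$, applied to $\lceil\log n\rceil$ of the players. They discard the rows that have a zero in some other column.

\subsection{Discrepancy}

A \emph{cylinder intersection} on $\{0,1\}^{t\times h}$ is a product $\chi_1\cdots\chi_h$ of Boolean functions in which $\chi_j$ does not depend on column $j$. For $h\ge2$ and $b\in\{0,1\}$, let $\mu^b_{t,h}$ be the uniform distribution on $t\times h$ matrices in which exactly one row begins with $h-1$ ones, and that row ends in $b$. Such a matrix has exactly $b$ all-ones rows.

\begin{thm}[Sherstov {\cite[Theorem 4.2]{She12}}]\label{thm:She}
Every cylinder intersection $\chi$ satisfies
\[
\bigl|\Exp_{\mu^0_{t,h}}\chi-\Exp_{\mu^1_{t,h}}\chi\bigr|\le(2^h-2)/\sqrt t.
\]
\end{thm}

\section{Intersection size}\label{sec:count}

\subsection{Addition with overlapping inputs}

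\begin{thm}\label{thm:add}
Let $1\le r\le g$ and $M\ge2$, and put $\Lambda=\log(2g/r)$. Suppose that for each $r$-element set $A\subseteq[g]$, an integer $u_A$ is known to all players in $A$. Then $\sum_Au_A\bmod M$ is computed by a deterministic simultaneous protocol of cost
\[
O\Bigl(g\Lambda\Bigl(\Lambda+\frac{\log M}r\Bigr)\Bigr).
\]
\end{thm}

\begin{proof}
Put $K=\binom gr\le2^{2r\Lambda}$. We may assume that $0\le u_A<M$, and we will compute the integer $U=\sum_Au_A<KM$. Three objects are fixed in advance.

\emph{A sparse matrix.} There is $W\in\ZZ^{2r\times r}$ whose rows have $\ell_1$-norm $4$, such that any set of at most $r/200$ rows is linearly independent. Indeed, let each row be a sum of four independent uniformly random standard basis vectors. For $w$ given rows to sum to zero modulo $2$, their $4w$ samples must split into equal pairs. This has probability at most $(4w-1)!!\,r^{-2w}\le(4w/r)^{2w}$. Now
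\[
\sum_{1\le w\le r/200}\binom{2r}w\Bigl(\frac{4w}r\Bigr)^{2w}\le\sum_{1\le w\le r/200}\Bigl(\frac{32ew}r\Bigr)^w\le\sum_{w\ge1}0.44^w<1,
\]
and independence modulo $2$ implies independence over $\RR$.

\emph{Committees.} Put $D=\lceil800\Lambda g/r\rceil$. There are sets $\Gamma_1,\dots,\Gamma_{2r}\subseteq[g]$, each of size at most $D$, such that every $A$ is disjoint from at most $r/200$ of them. Indeed, form each set from $D$ independent uniform samples. It misses a given $A$ with probability at most $e^{-Dr/g}$. So the required property fails with probability at most
\[
K\,4^r e^{-Dr^2/(200g)}\le2^{4r\Lambda}e^{-4r\Lambda}<1.
\]

\emph{A direction.} Let $Q$ be the least power of two exceeding $4(D+4)^2(KM)^{1/r}$. In the torus $\RR^{2r}/\ZZ^{2r}$, consider the symmetric set
\[
\mathcal N=\{Wz+y:\ z\in\RR^r,\ \|y\|_\infty\le D/Q\}.
\]
Since $W$ is integral, we may take $z\in[0,1)^r$. Rounding $z$ down to the grid $Q^{-1}\ZZ^r$ changes each coordinate of $Wz$ by at most $4/Q$. Hence $\mathcal N$ is covered by $Q^r$ cubes of side $2(D+4)/Q$, and its measure is at most
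\[
\bigl(4(D+4)^2/Q\bigr)^r<1/(KM).
\]
A nonzero integer multiple of a uniformly random point of the torus is uniform. By the union bound, there is $\rho\in\RR^{2r}$ with
\begin{equation}\label{eq:rho}
h\rho\notin\mathcal N\qquad(h=1,2,\dots,KM).
\end{equation}

\emph{The protocol.} For each $A$, the rows of $W$ whose committees miss $A$ are independent. So there is $z_A\in\RR^r$ such that $\rho_A=\rho+Wz_A$ vanishes at every coordinate $i$ with $\Gamma_i\cap A=\varnothing$. For each $i$ and each $j\in\Gamma_i$, player $j$ computes
\[
\sigma_{i,j}=\sum_{A:\ \min(\Gamma_i\cap A)=j}u_A\,\rho_{A,i}
\]
and sends the first $\log Q$ binary digits of its fractional part. The cost is at most $2rD\log Q$, which is as claimed.

With $z=\sum_Au_Az_A$, we have for every $i$
\[
\sum_{j\in\Gamma_i}\sigma_{i,j}=\sum_Au_A\rho_{A,i}=(U\rho+Wz)_i.
\]
Suppose that two inputs, with sums $U$ and $U'$, give the same messages. Their values of $\sigma_{i,j}$ differ by less than $1/Q$ modulo $1$, so $(U-U')\rho\in\mathcal N$. By (\ref{eq:rho}), $U=U'$. Thus the messages determine $U$.
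\end{proof}

A term known to at least $r$ players can be assigned to an $r$-element set of them. This gives the form that we use most often.

\begin{cor}\label{cor:add}
Fix $\alpha>0$. If $U$ has degree at most $(1-\alpha)g$ on a set of $g$ players, then $U\bmod M$ has a deterministic simultaneous protocol of cost $O_\alpha(g+\log M)$. If moreover $|U|\le2^b$, then $U$ itself costs $O_\alpha(g+b)$.
\end{cor}

\subsection{Logarithmically many players}

For comparison with the next theorem, Grolmusz~\cite{Gro} computes $N(X)$ with $O(\log^2n)$ bits when $k\ge\log n$. The simultaneous protocols of~\cite{BGKL,ACFN} use $O(\log^3n)$ bits.

\begin{thm}\label{thm:count}
Fix $\delta>0$. There are simultaneous protocols for $N(X)$ with:
\begin{enumerate}
\item[(a)] cost $O_\delta(\log n)$ and error at most $2^{-n^\delta}$, if $k\ge(\frac12+\delta)\log n$;
\item[(b)] cost $O_\delta(\log n)$ and no error, if $k\ge(1+\delta)\log n$;
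\item[(c)] cost $O(\log n\,(\log\log n)^3)$ and no error, if $k\ge\log n$.
\end{enumerate}
\end{thm}

\begin{proof}
For $1\le r\le g\le k$ and $x\in\{0,1\}^k$, put
\[
p_r(x)=2^{-g}\prod_{j>g}x_j\sum_{T\subseteq[g],\ |T|\le g-r}\ \prod_{j\in T}(2x_j-1).
\]
Summing over all $T\subseteq[g]$ would give $\AND(x)$. Therefore $e_i=\AND(X_i)-p_r(X_i)$ satisfies
\begin{equation}\label{eq:err}
|e_i|\le2^{-g}\tbinom g{\le r-1}.
\end{equation}
For $I\subseteq[n]$, write $p_r(I)=\sum_{i\in I}p_r(X_i)$ and $e(I)=\sum_{i\in I}e_i$. The integer $2^gp_r(I)$ has degree at most $g-r$ on $[g]$ and absolute value at most $2^gn$. If $r=\lceil\alpha g\rceil$ for a constant $0<\alpha<1/2$, Corollary~\ref{cor:add} computes $p_r(I)$ with $O_\alpha(g+\log n)$ bits. In that case $|e_i|\le2^{-(1-H(\alpha))g}$.

(a) Take $g=\lceil(\frac12+\delta)\log n\rceil$, and take $\alpha$ so small that $|e_i|\le\theta:=n^{-1/2-3\delta/4}$. Put $\tau=n^{\delta/8}$ and $s=\lceil8/\delta\rceil$. Using the random string, choose sets $[n]=I_0\supseteq I_1\supseteq\dots\supseteq I_s$, keeping each element independently with probability $1/\tau$ at each step. The players compute $p_r(I_j)$ for every $j$. Since $p_r(I_j)+e(I_j)$ is an integer, this reveals $e(I_j)$ modulo $1$.

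By Hoeffding's inequality, conditioned on $I_j$,
\[
\Pr\bigl[|\tau e(I_{j+1})-e(I_j)|\ge\tfrac12\bigr]\le2\exp\Bigl(-\frac1{2n\tau^2\theta^2}\Bigr)=2\exp(-n^{5\delta/4}/2).
\]
For large $n$, none of these $s$ events occurs, except with probability at most $2^{-n^\delta}$. When none occurs,
\[
|e(I_s)|\le\frac{n\theta}{\tau^s}+\frac1{2(\tau-1)}<\frac12,
\]
so $e(I_s)$ is determined by its residue modulo $1$. Likewise, $e(I_j)$ is the only number in its residue class at distance less than $1/2$ from $\tau e(I_{j+1})$. Working backwards, we recover $e(I_0)$ and hence $N(X)=p_r(I_0)+e(I_0)$.

(b) Take $g=\lceil(1+\delta)\log n\rceil$ and $\alpha$ with $(1-H(\alpha))(1+\delta)>1$. For large $n$, we have $|e([n])|<1/2$. So $N(X)$ is the integer nearest to $p_r([n])$.

(c) Take $g=\lceil\log n\rceil$. Split the rows into eight parts of size at most $2^g/8$. We compute the number $N_I$ of all-ones rows in one part $I$.

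For a given $r$, put $K=\binom gr$ and $B_r=(eg/r)^r$. Write $p_r(I)=\sum_{|A|=r}v_A$, where the real number $v_A$ is known to the players in $A$. Let $U_r=\sum_A\lfloor8Kv_A\rfloor$. By (\ref{eq:err}),
\begin{equation}\label{eq:Ur}
\Bigl|\frac{U_r}{8K}-N_I\Bigr|\le\frac14\tbinom g{\le r-1}\le B_r.
\end{equation}
For each power of two $r\le g$, the players compute $U_r$ modulo $\lceil33B_r^3\rceil$. By Theorem~\ref{thm:add}, the total cost is $O(g\log^3g)$.

Decode in decreasing order of $r$. If $N_I$ is known to within $B_r^2$, then $U_r$ is known to within $16B_r^3$, and its residue determines it. This hypothesis holds for the largest $r$, where $B_r^2\ge2^g$. It passes from $r$ to $r/2$ by (\ref{eq:Ur}), because $B_r\le B_{r/2}^2$. Finally, $U_1$ gives $N_I$ to within $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For $k\ge\log n$, this is (\ref{eq:PS}). For $k\le\log n$, we have $L=1+\log n$, and the bounds follow from Theorems~\ref{thm:PS} and~\ref{thm:count}(a).
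\end{proof}

\subsection{Choosing the speakers}

Call $G\subseteq[k-1]$ \emph{$d$-good} for $X$ if no set $Z_i\setminus\{k\}$ is a subset of $G$ with more than $d$ elements. Player $k$ can check this condition. If it holds, then inclusion--exclusion gives, for any integers $w_i$,
\begin{equation}\label{eq:incl}
\sum_iw_i\AND(X_i)=\sum_{\substack{T\subseteq G\\|T|\le d}}(-1)^{|T|}\sum_iw_i\prod_{j\in T}(1-X_{i,j})\prod_{j\notin G}X_{i,j}.
\end{equation}
Indeed, a row contributes to the right-hand side only if $Z_i\subseteq G$. In that case $|Z_i|\le d$, and the contribution is $w_i\sum_{T\subseteq Z_i}(-1)^{|T|}$. The right-hand side has degree at most $d$ on $G$.

Suppose that $\lambda\ge2$ and $g\le\frac12\sqrt\lambda\log n$, so that $g/(k-1)\le\lambda^{-1/2}$. A uniformly random $g$-element set $G\subseteq[k-1]$ contains a given set $Z\subseteq[k-1]$ with probability at most $\lambda^{-|Z|/2}$. Therefore
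\begin{equation}\label{eq:good}
\Pr[G\text{ is not $d$-good}]\le n\lambda^{-d/2}.
\end{equation}

\begin{lem}\label{lem:choose}
Let $\lambda\ge2$ and $d=\lceil2\log(nk)/\log\lambda\rceil$. Then $d=\Theta(L)$ and $d\le7\log n$. If $d<g\le\frac12\sqrt\lambda\log n$ and $0<\epsilon<1$, the players can agree on a set of size $g$ that is $d$-good with probability at least $1-\epsilon$. The cost is at most $1+\log(1+\log_k(1/\epsilon))$.
\end{lem}

\begin{proof}
The bounds on $d$ follow from $\log n\le\log(nk)\le2\log n+\log\lambda$. The random string specifies $\lceil\log_k(1/\epsilon)\rceil$ independent sets. By (\ref{eq:good}), each fails to be good with probability at most $1/k$. Player $k$ announces the index of a good one, or an arbitrary index if there is none.
\end{proof}

\section{Inner product}\label{sec:gip}

\subsection{Lower bound}

We prove the bound for small error in a form that covers both problems.

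\begin{thm}\label{thm:leaves}
Let $c\ge2$ be an integer with $32^c\le n$. If $R_\epsilon(\UDISJ_{n,k})\le c$, then
\[
\epsilon\ge(k+1)^{-c\,32^c}.
\]
\end{thm}

\begin{proof}
Let $\mathcal X$ be the set of inputs of $\UDISJ_{n,k}$ in which each of the first $32^c$ rows has at most $c$ zeros and all other rows are zero. Then $|\mathcal X|\le(k+1)^{c\,32^c}$. If the conclusion fails, the union bound gives a deterministic protocol of cost at most $c$ that is correct on all of $\mathcal X$.

Put $h=\min\{c,k\}$ and $t=16^c$. For each leaf $v$, choose a set $S_v$ of $h$ players that contains everyone who speaks on the path to $v$. Divide the first $32^c$ rows into $2^c$ blocks of $t$ rows. Label the blocks by leaves so that every leaf is used.

Fill the blocks independently. A block labeled $v$ has ones in all columns outside $S_v$, and its columns in $S_v$ are drawn from $\mu^0_{t,h}$. The remaining rows are zero. The resulting input lies in $\mathcal X$ and has no all-ones row. Some leaf $v$ is reached with probability at least $2^{-c}$, and its output must be ``disjoint.''

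Now take one block labeled $v$ and use $\mu^1_{t,h}$ there instead. For any fixed contents of the other blocks, the indicator of reaching $v$ is a cylinder intersection in the $h$ variable columns of this block. This is because all speakers on the path belong to $S_v$. By Theorem~\ref{thm:She}, the probability of reaching $v$ changes by less than $2^c/\sqrt t=2^{-c}$, so it remains positive. Hence some input in $\mathcal X$ with an all-ones row is declared disjoint, a contradiction.
\end{proof}

\begin{cor}\label{cor:lower}
For all $n,k$ and $0\le\epsilon\le1/3$, both $R_\epsilon(\GIP_{n,k})$ and $R_\epsilon(\DISJ_{n,k})$ are $\Omega(L+E)$.
\end{cor}

\begin{proof}
Let $c=\max\{2,R_\epsilon(\UDISJ_{n,k})\}$. By Theorem~\ref{thm:leaves}, either $c>\frac15\log n$ or $\log_k(1/\epsilon)\le2c\,32^c$. In both cases $E=O(c)$. Theorem~\ref{thm:PS} gives $L=O(c)$.
\end{proof}

For error close to $1/2$, the discrepancy bound of~\cite{PS} already suffices. Write $n_\gamma=2+n/\log(1/\gamma)$.

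\begin{lem}\label{lem:advlower}
For $0<\gamma\le1/6$, one has $R_{1/2-\gamma}(\GIP_{n,k})=\Omega(L(n_\gamma,k))$.
\end{lem}

\begin{proof}
Let $c\ge1$ be the complexity. By (\ref{eq:PSdisc}),
\[
n\le\tbinom k{\le c}^2\bigl(c+\log(1/\gamma)\bigr)\le2c\tbinom k{\le c}^2\log(1/\gamma).
\]
Hence $n_\gamma\le4c\binom k{\le c}^2\le4c\,(e\lceil k/c\rceil)^{2c}$. With $x=(\log n_\gamma)/c$, this gives
\[
x\le3+2\log\bigl(e(1+x)\lceil1+k/\log n_\gamma\rceil\bigr).
\]
So $x=O(\log\lceil1+k/\log n_\gamma\rceil)$, as required.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Corollary~\ref{cor:lower} and Lemma~\ref{lem:advlower}.

\emph{Small error.} Let $\epsilon\le1/3$. If $\lambda<256$ or $E=\log n$, then $L+E=\Omega(\log n)$ and Theorem~\ref{thm:Gro} applies. Otherwise, use Lemma~\ref{lem:choose} with $g=d+1$ to select $G$ at cost at most $1+E$. The players of $G$ then reveal the right-hand side of (\ref{eq:incl}) modulo $2$, with all $w_i=1$. This takes $g=O(L)$ bits and gives the correct answer whenever $G$ is good.

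\emph{Small advantage.} If $k<\log n_\gamma+4$, then $\log n\le k=O(L(n_\gamma,k))$, and Theorem~\ref{thm:Gro} applies again. Otherwise, let $g\ge3$ be the least integer with
\[
(4k/g)^{g/2}\ge16n_\gamma.
\]
The value $\lceil\log n_\gamma\rceil+4\le k$ satisfies this inequality, so $g\le\min\{k,6\log n_\gamma\}$. Thus $4k/g\ge\max\{4,2k/(3\log n_\gamma)\}$, and minimality gives $g=O(L(n_\gamma,k))$.

Choose a uniformly random $G\subseteq[k]$ of size $g$. For each row $i$ independently, choose $Y_i$ uniformly among the subsets of $G$ of size at least $g/2$. The function
\[
U=\sum_i\Bigl(\AND(X_i)-(-1)^{|Y_i|}\,\mathbf 1[Z_i=Y_i]\Bigr)
\]
has degree at most $g-1$ on $G$, because the leading monomials cancel. The players output $U\bmod2$ at cost $g$. They are correct exactly when $Z_i=Y_i$ for an even number of rows.

Put $q_i=\Pr[Z_i=Y_i\mid G]\le2^{1-g}\le1/4$. We have $q_i=0$ unless $Z_i\subseteq G$ and $|Z_i|\ge g/2$. Therefore
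\[
\sum_i\Exp\,q_i\le2n\Bigl(\frac g{4k}\Bigr)^{g/2}\le\frac18\log\frac1\gamma.
\]
Since $1-2q\ge16^{-q}$ on $[0,1/4]$, Jensen's inequality gives
\[
\Pr[\text{correct}]-\Pr[\text{wrong}]=\Exp\prod_i(1-2q_i)\ge16^{-\sum_i\Exp\,q_i}\ge\sqrt\gamma\ge2\gamma.\qedhere
\]
\end{proof}

\subsection{Simultaneous protocols}

\begin{thm}\label{thm:simul}
Fix $\delta>0$. For $k\ge(1+\delta)\log n$ and $0\le\epsilon\le1/3$, the least cost of a simultaneous $\epsilon$-error protocol for $\GIP_{n,k}$ is
\[
\Theta\Bigl(\min\Bigl\{\log n,\ 1+\frac{\log(n/\epsilon)}{\log\lceil1+\lambda\rceil}\Bigr\}\Bigr).
\]
\end{thm}

For example, take $k=n$ and $\epsilon=n^{-\log n}$. Simultaneous protocols need $\Theta(\log n)$ bits, whereas general protocols need $\Theta(\log\log n)$.

\begin{proof}
Theorem~\ref{thm:count}(b) gives $O(\log n)$. This suffices unless $\lambda\ge16$ and $d=\lceil2\log(n/\epsilon)/\log\lambda\rceil$ is at most $\log n$. In that case, a random set of $d+1$ players is $d$-good with probability at least $1-\epsilon$, by (\ref{eq:good}). Its members evaluate (\ref{eq:incl}) modulo $2$ with one bit each.

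Conversely, consider a simultaneous protocol of cost at most $c$, where we may assume that $2\le c<k$. We know that $c=\Omega(L)$. Some set $S$ of $c$ players contains all the speakers with probability at least $1/\binom kc$, and this event does not depend on the input.

If $\epsilon\binom kc\le1/3$, condition on this event and set the columns outside $S$ to ones. The result is a protocol for $\GIP_{n,c}$ with error $1/3$, so $c=\Omega(\log n)$ by (\ref{eq:PSdisc}). Otherwise $c\log(ek/c)\ge\log(1/(3\epsilon))$. Since $c=\Omega(L)$, we have $\log(ek/c)=O(\log\lceil1+\lambda\rceil)$, and the bound follows.
\end{proof}

\section{Set disjointness}\label{sec:disj}

\subsection{Lower bound}

Corollary~\ref{cor:lower} gives the lower bound in Theorem~\ref{thm:disj}. We now prove a further bound that has no counterpart for inner product.

\begin{thm}\label{thm:ramsey}
For all integers $c,C\ge1$, there is $\epsilon>0$ such that $R_\epsilon(\DISJ_{n,k})>c$ for all sufficiently large $n$ and all $k\le Cn$.
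\end{thm}

\begin{proof}
Put $a=2^c$, and take $t$ from Theorem~\ref{thm:HJ}. Say that a row has \emph{type $0$} if it is all ones, and \emph{type $j$} if its only zero is in column $j$.

Define an input distribution $\mu$ as follows. Choose a uniformly random $J\subseteq[k]$ of size $q=\min\{k,\lfloor n/(2t)\rfloor-1\}$. For each $j\in J\cup\{0\}$, take $m_j$ rows of type $j$, where the $m_j$ are independent and uniform in $\{0,\dots,2t\}$. Add all-zero rows to make $n$ rows, and order the rows uniformly at random. It suffices to bound from below the error under $\mu$ of every deterministic protocol of cost at most $c$.

Fix such a protocol. All its speakers lie in a nonempty set $S$ of at most $a$ players. For large $n$, either $q=k$ or $q\ge\max\{2a,k/(4tC)\}$. In both cases
\[
\Pr[S\subseteq J]\ge(8tC)^{-a}.
\]
Fix any $J\supseteq S$.

Generate a random \emph{background} in the same way as above, with three changes. There are no rows of type $0$. For $j\in S$, the number of rows of type $j$ is uniform in $\{0,\dots,t\}$. There are also $t$ numbered blank rows. For $w\in(S\cup\{0\})^t$, let $X(w)$ be the result of giving the $i$th blank row type $w_i$.

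For each fixed $w$, the rows of $X(w)$ are in uniformly random order, and each type occurs at most $2t$ times. Comparing the distributions of the counts shows that the distribution of $X(w)$ is pointwise at most $(2t+1)2^a\mu(\,\cdot\mid J)$.

For any background, color $w\in S^t$ by the leaf reached on $X(w)$. There is a monochromatic line $\{w^j:j\in S\}$. Let $w^0$ be obtained by putting $0$ in its moving coordinates. The inputs $X(w^0)$ and $X(w^j)$ differ only in column $j$, so player $j$ cannot tell them apart. By induction along the path, $X(w^0)$ reaches the same leaf. But $X(w^0)$ has an all-ones row and the $X(w^j)$ do not.

Thus, for every background, the protocol errs on at least one of the at most $(a+1)^t$ inputs $X(w)$. Its error under $\mu$ is therefore at least
\[
\bigl((8tC)^a(a+1)^t(2t+1)2^a\bigr)^{-1},
\]
which depends only on $c$ and $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
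We have $L=O(1)$ exactly when $k\ge n^{\Omega(1)}$. For inner product, use Theorem~\ref{thm:main} with $\epsilon=1/k$ in one direction and Corollary~\ref{cor:lower} in the other.

For disjointness, necessity follows from Theorem~\ref{thm:ramsey}, applied along a subsequence on which $k/n$ is bounded. For sufficiency, a uniformly random player $j$ announces whether some row is all ones outside column $j$. This gives a wrong answer only if some row has type $j$, which has probability at most $n/k$.
\end{proof}

\subsection{Upper bound}

Once a good set has been chosen, it remains to test whether a function of low degree is zero.

\begin{lem}\label{lem:zero}
Let $d,s\ge1$ and $|G|=g=2^{s+1}d$. Suppose that $U$ has degree at most $d$ on $G$, with terms bounded by $2^b$ in absolute value. Then a deterministic protocol of cost $O(s2^sg+2^{-s^2}b)$ decides whether $U=0$.
\end{lem}

\begin{proof}
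We describe a step that applies whenever the degree is at most $g/4$. It doubles the degree and replaces $b$ by $2^{-s}b+O(g)$.

Put $m=2^{s+1}\le g$. Let $B$ be the least power of two with $B\ge2^{g+4}$ and $B^m>2^b$. Expand each term as $\phi_T=\sum_{j=0}^{m-1}\phi_{T,j}B^j$, with integers $|\phi_{T,j}|<B$. Let $V_j=\sum_T\phi_{T,j}$. Then $U=\sum_jV_jB^j$ and $|V_j|\le2^gB$.

For $0\le j\le m-2$, the players compute
\[
\tilde V_j=\sum_T\bigl\lfloor2^{g+3}\phi_{T,j}/B\bigr\rfloor.
\]
Since $|\tilde V_j|\le2^{2g+3}$, this takes $O(g)$ bits for each $j$, by Corollary~\ref{cor:add}. Let $c_{j+1}$ be an integer nearest to $2^{-g-3}\tilde V_j$, and put $c_0=c_m=0$. Treating these public values as constants, define
\[
U'=\sum_{j=0}^{m-1}(V_j+c_j-Bc_{j+1})^2.
\]

We claim that $U'=0$ if and only if $U=0$. If $U'=0$, then $U=\sum_j(Bc_{j+1}-c_j)B^j=0$. Conversely, let $U=0$. The carries $c_j^*=B^{-j}\sum_{i<j}V_iB^i$ are then integers, and
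\[
c_0^*=c_m^*=0,\qquad|c_j^*|\le2^{g+1},\qquad V_j+c_j^*=Bc_{j+1}^*.
\]
So $V_j/B$ is within $1/8$ of $c_{j+1}^*$. It is also within $1/8$ of $2^{-g-3}\tilde V_j$. Hence $c_j=c_j^*$ for all $j$, and $U'=0$.

Expanding the squares shows that the degree of $U'$ is at most twice that of $U$. Since $|c_j|\le2^g$, the terms of $U'$ are bounded by $9m4^gB^2=2^{2^{-s}b+O(g)}$. The step costs $O(2^sg)$ bits.

After $s$ steps, the degree is at most $g/2$, and the function has absolute value at most $2^{b'}$ with $b'=2^{-s^2}b+O(g)$. Corollary~\ref{cor:add} computes it exactly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disj}]
Only the upper bounds remain. In cases (2) and (3), we have $L+E=\Omega(\log n)$, so Theorem~\ref{thm:count}(b) suffices.

Let $\lambda_0$ be a sufficiently large absolute constant. If $\lambda<\lambda_0$, then $L=\Theta(\log n)$. The general bound then follows from Theorem~\ref{thm:count}(c). Case (1) follows from Theorem~\ref{thm:count}(a) with $\delta=1/4$, since $2^{-2L}\ge1/(4n^2)$. From now on let $\lambda\ge\lambda_0$, and take $d=\Theta(L)$ from Lemma~\ref{lem:choose}.

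For case (1), use that lemma with $g=2d$ and error $\epsilon/2$. Put $M=\lceil2/\epsilon\rceil$ and choose independent uniform $w_i\in\{0,\dots,M-1\}$. The sum $\sum_iw_i\AND(X_i)$ is zero modulo $M$ if $N(X)=0$, and is uniform modulo $M$ otherwise. When $G$ is good, the players obtain it from (\ref{eq:incl}) and Corollary~\ref{cor:add}. They answer ``disjoint'' if it is zero. The error is at most $\epsilon$, and the cost is $O(L+\log(1/\epsilon))=O(L)$.

For the general bound, we may assume that $E<\log n$, since otherwise Theorem~\ref{thm:count}(b) applies. Put
\[
s=\Bigl\lceil\sqrt{\log(2+(\log n)/d)}\Bigr\rceil,\qquad g=2^{s+1}d.
\]
Since $(\log n)/d\le\log\lambda$ and $d\le7\log n$, we have $g\le\frac12\sqrt\lambda\log n$ when $\lambda_0$ is large enough. Lemma~\ref{lem:choose} selects $G$ at cost at most $1+E$. Apply Lemma~\ref{lem:zero} to the right-hand side of (\ref{eq:incl}), with all $w_i=1$ and $b=\log n$. The answer is correct whenever $G$ is good. As $2^{-s^2}b\le d$, this stage costs
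\[
O(s4^sd)=2^{O(\sqrt{\log\log n})}L.\qedhere
\]
\end{proof}

\end{document}
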